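\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\An}{\mathrm{an}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\usc}{usc}
\DeclareMathOperator{\pr}{pr}

\title{The Iitaka fibration of a pseudoeffective class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every pseudoeffective $(1,1)$-class on a compact K\"ahler manifold has an Iitaka fibration. The class dominates a K\"ahler class from the base. Outside a fixed countable union of subvarieties, the multiplier ideals of all its positive currents come from the base. In particular, poles at very general points force the existence of a nonconstant meromorphic map.

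As applications, we show that the non-Archimedean metrics of Darvas--Xia--Zhang factor through this fibration at very general centres and determine it. We also prove a finiteness theorem for the fibrations that arise, and characterize the classes on a projective manifold that dominate a pencil.
\end{abstract}

\tableofcontents

\section{Introduction and results}

Darvas, Xia and Zhang \cite{DXZ23} attach a space $\PSH^{\NA}(\theta)$ of non-Archimedean metrics to any pseudoeffective class $\{\theta\}$ on a compact K\"ahler manifold. It is built from the singularities of positive currents, which take the place of the missing section ring. The subject has since advanced quickly: see \cite{Wu26,FHX26} for the envelope conjecture, \cite{MW25,Tru26} for the transcendental Calabi--Yau and Yau--Tian--Donaldson problems, and \cite{Tos26} for the transcendental Morse inequality.

When the class is not big, $\PSH^{\NA}(\theta)$ is only given as a projective limit over nearby big classes, and it is not clear what geometry it records. For the section ring of a line bundle, the corresponding question is answered by Iitaka's theorem: the ring defines a fibration, and its sections do not move along the fibres. In this paper we prove the analogous theorem for all pseudoeffective classes. To our knowledge it is new even for numerical classes of line bundles on projective manifolds.

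\paragraph{The Iitaka fibration.}
Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, and let $\alpha=\{\theta\}$ be a pseudoeffective class. We write $\xi\geq\eta$ if the class $\xi-\eta$ contains a closed positive current. A \emph{fibration} is a dominant meromorphic map $f:X\dashrightarrow B$ to a compact K\"ahler manifold whose resolution has connected fibres. We denote by $F_x$ the fibre through a general point $x$.

We say that $\alpha$ \emph{dominates} a dominant meromorphic map $f:X\dashrightarrow B$ if $\alpha\geq f^*\beta$ for some K\"ahler class $\beta$ on $B$. Such inequalities are always understood on a modification where $f$ is holomorphic. Lastly, $\nu(T,S)$ is the generic Lelong number of a current $T$ along an irreducible analytic set $S$.

\begin{theorem}[=Theorem \ref{thm:iitaka}]\label{main:iitaka}
There is a fibration $f:X\dashrightarrow B$, unique up to bimeromorphic equivalence, with the following properties.\smallskip\\
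(i) $\alpha$ dominates $f$.\smallskip\\
(ii) There is a countable union $\Sigma$ of proper analytic subsets of $X$ such that
\[
\nu(T,x)=\nu(T,F_x)
\]
for every $x\notin\Sigma$ and every closed positive current $T\in\alpha$.\smallskip\\
Every map dominated by $\alpha$ factors through $f$.
\end{theorem}

We call $f$ the \emph{Iitaka fibration} of $\alpha$, and put $\kappa(\alpha):=\dim B$. Thus $\kappa(\alpha)=n$ exactly when $\alpha$ is big. At the other extreme, $\kappa(\alpha)=0$ exactly when no current in $\alpha$ has a positive Lelong number at a very general point. If $\alpha$ is nef, we also obtain $\kappa(\alpha|_F)=0$ on a very general fibre $F$ (Corollary \ref{cor:nef}).

The existence of a largest fibration satisfying (i) is formal. The substance of the theorem is (ii), which produces meromorphic maps from Lelong numbers alone, on a manifold that need not carry any divisor.

Several other maps have been attached to a positive class: the numerically trivial fibration of Tsuji \cite{Tsu00}, the nef reduction \cite{BCE02}, and the pseudoeffective reduction of Eckl and Lehmann \cite{Eck05,Leh11}. They contract subvarieties on which the class, or its moving part, is trivial, and they do not satisfy (i) in general. For instance, take a nef class spanning an irrational isotropic ray on an abelian surface. Its nef reduction is the identity, while $\kappa=0$. See also \cite[\S2]{Jet26} for fibrations associated with the null directions of a current on a projective manifold.

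\paragraph{Non-Archimedean metrics.}
Theorem \ref{main:iitaka} follows from an estimate that holds for all divisorial valuations and is stable under perturbation of the class. Pass to a model on which $f$ is holomorphic. For a quasi-plurisubharmonic function $\varphi$ on $X$, put $\varphi_B(b):=\max_{f^{-1}(b)}\varphi$. Let $A_X(E)$ be the log discrepancy of a prime divisor $E$ over $X$.

\begin{theorem}[=Theorem \ref{thm:valuative}]\label{main:valuative}
For every $c>0$ there are $\eps>0$ and a proper analytic subset $\Sigma_c\subset X$ such that
\[
0\leq\nu(\varphi,E)-\nu(f^*\varphi_B,E)\leq c\,A_X(E)
\]
for every $\varphi\in\PSH(X,\theta+\eps\omega)$ and every $E$ whose centre is not contained in $\Sigma_c$.
\end{theorem}

In particular, at a very general point $x$ we have $\mathcal I(t\varphi)_x=\mathcal I(tf^*\varphi_B)_x$ for all $t>0$ and all $\varphi\in\PSH(X,\theta)$. The presence of $\eps$ lets us pass to the projective limit of \cite{DXZ23}.

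\begin{theorem}[=Theorem \ref{thm:NA}]\label{main:NA}
On divisorial valuations whose centre is not contained in $\Sigma$, every element of $\PSH^{\NA}(\theta)$ depends only on the induced valuation on $B$. Two points $x,x'\notin\Sigma$ lie in the same fibre if and only if no element of $\PSH^{\NA}(\theta)$ separates $\ord_x$ from $\ord_{x'}$.
\end{theorem}

We do not describe the metrics at valuations centred in $\Sigma$. This set plays the role of the base locus, and currents can have nontrivial singularities along it even when $\kappa(\alpha)=0$.

\paragraph{Finiteness and pencils.}
The \emph{width} of a pseudoeffective class at a point is
\[
w(\alpha,x):=\max\{\nu(T,x): T\in\alpha,\ T\geq0\}.
\]
Our construction is uniform in the class.

\begin{theorem}[=Theorem \ref{thm:finite}]\label{main:finite}
Fix $c>0$ and a bounded subset of $H^{1,1}(X,\mathbb R)$. There are finitely many nonconstant dominant meromorphic maps $g_i:X\dashrightarrow Y_i$, and K\"ahler classes $\beta_i$ on $Y_i$, with the following property. If a pseudoeffective class $\alpha$ in the given subset has width at least $c$ on a Zariski dense set, then $\alpha\geq g_i^*\beta_i$ for some $i$.
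\end{theorem}

On a projective manifold, it follows that $\alpha$ has positive width at a very general point if and only if it dominates a pencil. An extremal ray of the pseudoeffective cone with this property is therefore rational (Corollary \ref{cor:pencil}).

The closest algebraic result that we know is due to Ambro and Ito \cite{AI20}. They show that the $i$-th successive minimum of a line bundle $L$ is positive exactly for $i\leq\kappa(L)$. Their minima are numerical invariants when $L$ is big, but need not be otherwise. Corollary \ref{cor:minima} shows that their limits at the boundary of the big cone are governed by $\kappa(\alpha)$.

\paragraph{The method.}
Suppose that $\alpha$ has poles that move within the fibres of $f$. We first assemble them into one current on $X\times_BX$ with a pole along the diagonal. The difficulty is that the volume of $\alpha+\eps\omega$ tends to zero at an unknown rate, while the class of this current must stay bounded. We combine Witt Nystr\"om's formula for the derivative of the volume \cite{WN24} with the reverse Khovanskii--Teissier inequality \cite{LX17}, in such a way that the unknown volume cancels.

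Next we attenuate the singularities in the second variable only, which costs nothing in the first variable. This step uses Kiselman's transform \cite{Kis78,Kis94}. It is a transcendental version of the gap and differentiation lemmas of Ein--K\"uchle--Lazarsfeld \cite{EKL95}, which Nakamaye \cite{Nak03} and Hwang--Keum \cite{HK03} used to find fibrations from small Seshadri constants.

Finally, a self-intersection inequality in the spirit of \cite{Dem92} and a push-forward as in \cite{DP04} show that $\alpha$ dominates a new map to the cycle space of $X$.

\section{Preliminaries}

\subsection{Classes and currents}

Compact manifolds are connected and K\"ahler. Resolutions of ideals and of meromorphic maps are taken to be sequences of blow-ups with smooth centres. We use the same letter for a closed form or a divisor and for its class, and we often omit pull-backs by modifications. Divisors have real coefficients. We normalize so that $\ddc\log|z|^2=\delta_0$ on $\mathbb C$ and $\nu(\log|z|^2,0)=1$. For the standard facts below, including Siu's theorems on Lelong numbers, see \cite{Dem12}.

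The relation $\geq$ is closed, and for $(1,1)$-classes it is preserved by pull-back under surjective maps. Intersection numbers of nef classes are monotone for $\geq$. If $\sigma$ is a modification and $P$ is a nef class on its source, then
\begin{equation}\label{eq:negativity}
\sigma^*\sigma_*P-P\ \text{ is the class of an effective exceptional divisor.}
\end{equation}
For a K\"ahler form $P$ this follows by pulling back the positive current $\sigma_*P$. The nef case follows by taking limits.

If $\psi$ is quasi-plurisubharmonic (qpsh) on a manifold $Y$ and the centre of a prime divisor $E$ over $Y$ contains $y$, then
\begin{equation}\label{eq:skoda}
\nu(\psi,E)\leq A_Y(E)\,\nu(\psi,y).
\end{equation}
Indeed, $e^{-t\psi}$ is integrable near $y$ when $t\nu(\psi,y)<1$, by Skoda's theorem. A change of variables then gives $t\nu(\psi,E)<A_Y(E)$.

A qpsh function has \emph{analytic singularities} if it is locally $\lambda\log\sum|g_l|^2+O(1)$, where $\lambda>0$ and the $g_l$ generate a coherent ideal $\mathfrak a$. On a resolution of $\mathfrak a$, the class of a positive current with such a potential splits as $M+D$. Here $M$ is nef and $D$ is $\lambda$ times the divisor of $\mathfrak a$.

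\begin{theorem}[\cite{Dem92,Dem12,BFJ08}]\label{thm:demailly}
Let $\varphi\in\PSH(Y,\theta)$, where $(Y,\Omega)$ is compact K\"ahler. There are $\eta_m\searrow0$ and $\varphi_m\in\PSH(Y,\theta+\eta_m\Omega)$ with analytic singularities such that $\varphi\leq\varphi_m+O(1)$, and $\nu(\varphi_m,E)\to\nu(\varphi,E)$ for every prime divisor $E$ over $Y$.
\end{theorem}

By \cite{Bou02}, the volume is continuous on $H^{1,1}(Y,\mathbb R)$ and positive exactly on the big cone. Moreover, a class is big if it contains a closed positive current $T$ with $\int_YT_{\mathrm{ac}}^{\dim Y}>0$.

Let $G\subset Y$ be a smooth connected hypersurface, and let $N=\dim Y$. Suppose that $\xi$ contains a K\"ahler current with analytic singularities whose polar set does not contain $G$. Resolve such a current as $M+D$, and let $G'$ be the strict transform of $G$. The \emph{restricted volume} $\vol_{Y|G}(\xi)$ is the supremum of $M^{N-1}\cdot G'$ over all such currents.

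\begin{theorem}[{\cite[Theorem C]{WN24}}]\label{thm:WN}
Under this assumption,
\[
\frac{d}{dt}\Big|_{t=0}\vol(\xi+tG)=N\vol_{Y|G}(\xi).
\]
\end{theorem}

\begin{theorem}[{\cite[\S5]{LX17}}]\label{thm:rKT}
Let $M,Q,C$ be nef classes on a compact K\"ahler manifold of dimension $m$, and let $0\leq k\leq m$. Then
\[
(M^m)\,(Q^k\cdot C^{m-k})\leq\binom mk\,(Q^k\cdot M^{m-k})\,(M^k\cdot C^{m-k}).
\]
\end{theorem}

\subsection{Maps dominated by a class}

In the definition of domination one may replace the K\"ahler class $\beta$ by a big class. The notion is therefore bimeromorphically invariant. We recall that a meromorphic image of a compact K\"ahler manifold is bimeromorphic to a compact K\"ahler manifold \cite{Fuj78,Var89}.

\begin{lemma}\label{lem:maximal}
A pseudoeffective class $\alpha$ dominates a fibration $f:X\dashrightarrow B$ through which every map dominated by $\alpha$ factors.
\end{lemma}

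\begin{proof}
The constant map is dominated. Choose a dominated fibration $f$ with $\dim B$ maximal. Suppose that $\alpha\geq f^*\beta$ and $\alpha\geq g^*\beta'$, where $g:X\dashrightarrow Y$. The class $\beta+\beta'$ on $B\times Y$ pulls back to a big class on a K\"ahler model of the Stein factorization of $(f,g)$. So this Stein factorization is dominated by $\alpha$. By maximality, the image of $(f,g)$ is generically finite over $B$. It is bimeromorphic to $B$, because $f$ has connected fibres.
\end{proof}

We call this $f$ the \emph{maximal fibration} of $\alpha$. We will show that it satisfies Theorem \ref{main:iitaka}.

For a holomorphic fibration $f:X\to B$, let $B^\circ$ be the set of regular values and let $X^\circ=f^{-1}(B^\circ)$. If $\varphi$ is qpsh on $X$, then $\varphi_B$ is qpsh on $B^\circ$. To see this, cover the preimage of a small ball $V\subset B^\circ$ by finitely many sets $K_i\times V$ in product charts, with $K_i$ compact. Each function $b\mapsto\max_{z\in K_i}\varphi(z,b)$ is qpsh, and $\varphi_B$ is their maximum. Clearly $\varphi\leq f^*\varphi_B$.

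Domination produces poles. Suppose that $\alpha-f^*\beta$ contains a positive current $S$, with $\beta$ a K\"ahler form. By cutting off a logarithm, we find $c_0>0$ and, for each $b\in B$, a positive current $\beta_b\in\{\beta\}$ that is smooth outside $b$ and has Lelong number $c_0$ at $b$. Then
\begin{equation}\label{eq:Tb}
T_b:=f^*\beta_b+S\in\alpha
\end{equation}
has Lelong number at least $c_0$ along $f^{-1}(b)$. Elsewhere it has the same Lelong numbers as $S$.

\section{Poles along the diagonal}\label{sec:diagonal}

In this section and the next, $f:X\to B$ is an arbitrary holomorphic fibration with fibres of dimension $e\geq1$, and $\beta$ is a K\"ahler class on $B$. If $B$ is a point, then $\beta=0$.

Let $Z^\circ=X^\circ\times_{B^\circ}X^\circ$, a connected manifold of dimension $N:=n+e$. Let $(Z,\Omega)$ be a K\"ahler resolution of its closure in $X\times X$. We choose it to be an isomorphism over $Z^\circ$, and such that the closure $\Delta$ of the diagonal of $Z^\circ$ is smooth. The two projections are
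\[
p,q:Z\to X,\qquad p(x,y)=x,\quad q(x,y)=y.
\]

\subsection{Assembling poles into a family}

The point of the next lemma is that $\delta$ depends neither on the modification nor on the volume of $L$.

\begin{lemma}\label{lem:spread}
Let $q:Y\to X$ be a holomorphic fibration with $\dim Y=N$. Let $G_0\subset Y$ be a smooth connected hypersurface with $q(G_0)=X$, and let $\Lambda$ be a K\"ahler class on $Y$. There is $\delta\in(0,1]$ with the following property.

Let $W\to Y$ be a sequence of blow-ups such that the strict transform $G$ of $G_0$ is smooth. Let $L\in H^{1,1}(W,\mathbb R)$ and $c\in(0,1]$ satisfy:\smallskip\\
(i) $L-q^*\omega$ is nef;\smallskip\\
(ii) $\Lambda-L$ is the sum of a nef class and an effective divisor not containing $G$;\smallskip\\
(iii) $L-cG$ is pseudoeffective on the fibre $W_y$, for a Zariski dense set of regular values $y\in X$.\smallskip\\
Then $L-\delta cG$ is pseudoeffective.
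\end{lemma}

\begin{proof}
There is an effective exceptional divisor $D_W$ such that $\Lambda-D_W$ is K\"ahler on $W$. For $0<\eta\leq1$, the class $L+\eta(\Lambda-D_W)$ is K\"ahler and satisfies the hypotheses with $2\Lambda$ in place of $\Lambda$. Since we can let $\eta\to0$ at the end, we may assume that $L$ is K\"ahler.

Put $Q=q^*\omega$. Fix a K\"ahler class $C$ on $Y$ such that $C-\Lambda+tG_0$ is K\"ahler for all $t\in[0,1]$. Let $t_0$ be the largest $t$ for which $L-tG$ is pseudoeffective. We may assume that $t_0\leq1$.

For $0<t<t_0$, the class $L-tG$ satisfies the assumption of Theorem \ref{thm:WN}. Indeed, take a K\"ahler current with analytic singularities in $L-t'G$, where $t<t'<t_0$. Remove its divisorial part along $G$, and take a convex combination with a K\"ahler form in $L$.

Now consider any K\"ahler current in $L-tG$ with analytic singularities not containing $G$. Resolve it on $W'\to W$, so that $L-tG=M+D$ and the strict transform $G'$ of $G$ is smooth. We prove two estimates for $M$.

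First, choose $y$ as in (iii) so general that $W'_y\to W_y$ is a modification of manifolds. The class $Q^n$ is a positive multiple of the class of $W'_y$. Since $G'\leq G$ and $M\leq L$, we get
\begin{equation}\label{eq:fibre}
c\,(Q^n\cdot M^{e-1}\cdot G')\leq c\,(Q^n\cdot M^{e-1}\cdot G)\leq Q^n\cdot M^{e-1}\cdot L\leq Q^n\cdot L^e\leq L^N .
\end{equation}
The second inequality uses (iii), and the last uses (i).

Second, let $\sigma:W'\to Y$ be the projection. By (ii) and the choice of $C$, we can write $\sigma^*C=P+D'$, where $P-M$ is nef and $D'$ is a divisor such that $\sigma_*D'$ is effective and does not contain $G_0$. By \eqref{eq:negativity},
\[
\sigma^*C-P=(\sigma^*\sigma_*P-P)+\sigma^*\sigma_*D'
\]
is the class of an effective divisor not containing $G'$. Hence $M|_{G'}\leq C|_{G'}$, and
\begin{equation}\label{eq:horizontal}
M^n\cdot C^{e-1}\cdot G'\leq C^{N-1}\cdot G_0 .
\end{equation}

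Apply Theorem \ref{thm:rKT} on $G'$ with $k=n$. By \eqref{eq:fibre} and \eqref{eq:horizontal},
\[
M^{N-1}\cdot G'\leq K\,\frac{L^N}{c},\qquad
K:=\binom{N-1}{n}\frac{C^{N-1}\cdot G_0}{Q^n\cdot C^{e-1}\cdot G_0}.
\]
The denominator is positive because $q(G_0)=X$. Thus $\vol_{W|G}(L-tG)\leq KL^N/c$ for $0<t<t_0$, and Theorem \ref{thm:WN} gives
\[
L^N=\vol(L)-\vol(L-t_0G)\leq t_0\,NK\,\frac{L^N}{c}.
\]
So $t_0\geq c/(NK)$, and $K$ depends only on the data on $Y$.
\end{proof}

For $c>0$, let $\mathcal P_c(f)$ be the set of classes $\xi\in H^{1,1}(X,\mathbb R)$ with the following two properties. First, $\omega-\xi$ is nef. Second, there is a sequence of blow-ups $\pi:\widetilde X\to X$ and a decomposition $\pi^*\xi=H+D$, with $H$ K\"ahler and $D$ an effective divisor, such that
\begin{equation}\label{eq:width}
w(H|_{\widetilde F_x},x)\geq c
\end{equation}
for a Zariski dense set of points $x\in\widetilde X^\circ$. Here $\widetilde F_x$ is the fibre of $f\circ\pi$ through $x$. All such classes satisfy $0\leq\xi\leq\omega$.

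\begin{proposition}\label{prop:diagonal}
There is $\delta>0$ with the following property. If $0<c\leq1$ and $\theta$ represents a class $\xi\in\mathcal P_c(f)$, then some $u\in\PSH(Z,p^*\theta+q^*\omega)$ satisfies $\nu(u,\Delta)\geq\delta c$.
\end{proposition}

\begin{proof}
Let $Y$ be the blow-up of $Z$ along $\Delta$, and let $G_0$ be the preimage of $\Delta$. Fix a K\"ahler class $\Lambda$ on $Y$ such that $\Lambda-p^*\omega-q^*\omega$ is nef. Lemma \ref{lem:spread} provides $\delta$.

Write $\pi^*\xi=H+D$ as above. Choose $W\to Y$ such that $G$ is smooth and $p$ lifts to $\widetilde p:W\to\widetilde X$. Put $L=\widetilde p^*H+q^*\omega$. Condition (i) is clear. Condition (ii) follows from
\[
\Lambda-L=(\Lambda-p^*\omega-q^*\omega)+p^*(\omega-\xi)+\widetilde p^*D,
\]
since $\widetilde p(G)=\widetilde X$. For general $y$, the fibre $W_y$ is a modification of $\widetilde F_y$, and $G\cap W_y$ is the prime divisor obtained by blowing up the point $y$. Hence \eqref{eq:width} gives (iii).

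It follows that $L+\widetilde p^*D$ contains a positive current with Lelong number at least $\delta c$ along $G$. This class is the pull-back of $p^*\xi+q^*\omega$, so the current descends to $Z$.
\end{proof}

\subsection{Attenuation in one variable}

We next lower the Lelong numbers of $u$. The usual attenuation theorem loses positivity in all directions. We need the loss to involve $q^*\omega$ only.

\begin{lemma}\label{lem:attenuate}
There is $A>0$, depending only on $f$ and $\omega$, with the following property. For $u\in\PSH(Z,p^*\theta+q^*\omega)$ and $s>0$, there is
\[
u'\in\PSH\big(Z,p^*\theta+A(1+s)q^*\omega\big)
\]
such that, for every irreducible analytic set $S$ with $\Delta\subset S\subset Z$:\smallskip\\
(i) $\nu(u',S)\geq\nu(u,S)-s$;\smallskip\\
(ii) $\nu(u',S)=0$ if $\nu(u,S)<s$.
\end{lemma}

\begin{proof}
\textbf{Step 1: balls in the fibres.} The sheaf of holomorphic vector fields killed by $df$ is coherent. Choose finitely many coordinate balls $U_i$ such that the concentric balls $\frac12U_i$ cover $X$. We arrange that, near the closure of $3U_i$, this sheaf has generators $\zeta_{i,1},\dots,\zeta_{i,m}$ and $\omega=\ddc\rho_i$.

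Let $a:[0,1]\to\mathbb C^m$ be continuous with $|a|\leq1$. For $y\in2U_i$ and $\lambda\in\mathbb C$, let $\Phi^a_\lambda(y)=\gamma(1)$, where
\[
\gamma'(t)=\lambda\sum_la_l(t)\,\zeta_{i,l}(\gamma(t)),\qquad\gamma(0)=y.
\]
There is $r_0\in(0,1)$, independent of $a$, such that for $|\lambda|<r_0$ the solution exists and stays in $3U_i$. The map $\Phi^a_\lambda(y)$ is holomorphic in $(\lambda,y)$, and $f\circ\Phi^a_\lambda=f$. Put
\[
B_i(y,r):=\{\Phi^a_\lambda(y):|a|\leq1,\ |\lambda|\leq r\}.
\]
This set lies in the ball of radius $Cr$ about $y$. If $y\in X^\circ$ and $r$ is small, it contains the ball of radius $r/C_y$ in the fibre $F_y$, because the $\zeta_{i,l}$ span the tangent spaces of that fibre.

On $2U_i\cap2U_j$, each $\zeta_{j,l}$ is a combination of the $\zeta_{i,k}$ with bounded smooth coefficients. Thus a short trajectory of the $j$-th system is also a trajectory of the $i$-th system. We obtain a constant $K\geq1$ such that
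\begin{equation}\label{eq:balls}
B_j(y,r/K)\subset B_i(y,r)\qquad\text{for }y\in U_i\cap U_j,\ r<r_0 .
\end{equation}
This holds uniformly, including near the singular fibres.

\smallskip\noindent\textbf{Step 2: local transforms.} For $(x,y)\in Z^\circ$ with $y\in U_i$, and $0<|\lambda|<r_0$, define
\[
m_i(x,y,|\lambda|):=\usc\,\sup_a\,(u+q^*\rho_i)\big(x,\Phi^a_\lambda(y)\big).
\]
The supremum is the one over $\{x\}\times B_i(y,|\lambda|)$, so it depends only on $|\lambda|$. Each term is $p^*\theta$-psh in $(x,y,\lambda)$, since the flow does not move $x$. The terms are uniformly bounded above. Hence $m_i$ is $p^*\theta$-psh. By Kiselman's minimum principle \cite{Kis78},
\[
v_i(x,y):=\inf_{0<r<r_0}\big(m_i(x,y,r)-s\log r^2\big)-\rho_i(y)
\]
is $(p^*\theta+q^*\omega)$-psh. It is bounded above, and $v_i\geq u$. By \eqref{eq:balls},
\[
v_j\leq v_i+C_1(1+s)\qquad\text{over }U_i\cap U_j,
\]
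where $C_1$ depends only on $K$ and the $\rho_i$.

Choose smooth functions $\chi_i$ on $X$ with $\chi_i=0$ on $\frac12U_i$ and $\chi_i=-1$ near $\partial U_i$. Put
\[
u'(x,y):=\max_{i:\,y\in U_i}\big(v_i(x,y)+C_1(1+s)\chi_i(y)\big).
\]
Near $\partial U_i$ the $i$-th term can be omitted from the maximum. So $u'$ is $(p^*\theta+A(1+s)q^*\omega)$-psh on $Z^\circ$, for a uniform $A$. Being bounded above, it extends to $Z$.

\smallskip\noindent\textbf{Step 3: Lelong numbers.} Let $z_0\in Z^\circ$ and $\nu=\nu(u,z_0)$. For $z$ near $z_0$ and $r$ small,
\[
m_i(z,r)\leq\nu\log\big(|z-z_0|+Cr\big)^2+O(1).
\]
Taking $r=|z-z_0|$ gives $\nu(u',z_0)\geq\nu-s$. This proves (i).

For (ii) we may assume that $S\neq Z$. Since $S\supset\Delta$, the map $p|_S$ is a submersion at a general point of $S\cap Z^\circ$. Choose coordinates $(z',z'')$ there such that $S=\{z''=0\}$ and $p$ depends only on $z'$. If every slice $u(z',\cdot)$ had Lelong number at least $s$ at $0$, convexity in $\log|z''|$ would give $u\leq s\log|z''|^2+O(1)$. This contradicts $\nu(u,S)<s$. So for some $z'$ and all small $r$,
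\[
\sup_{|z''|\leq r}u(z',z'')\geq s\log r^2 .
\]
The slice lies in a fibre of $p$. By Step 1, $m_i((z',0),r)\geq s\log r^2-O(1)$ for all $r<r_0$. Hence $u'$ is finite at the point $(z',0)$ of $S$, and $\nu(u',S)=0$.
\end{proof}

\section{From poles to fibrations}

We keep the notation of Section \ref{sec:diagonal}.

\subsection{The class of a family of cycles}

Let $R\subset Z$ be an irreducible analytic set containing $\Delta$, of dimension $n+d$ with $0\leq d<e$. Define
\[
\gamma_R:=p_*\big([R]\wedge q^*\omega^{d+1}\big).
\]
This is a closed positive $(1,1)$-current on $X$. It is the fibre integral that gives the usual K\"ahler structure on the cycle space \cite{Var89}.

\begin{lemma}\label{lem:chow}
The class of $\gamma_R$ dominates a map $g:X\dashrightarrow Y$ that does not factor through $f$.
\end{lemma}

\begin{proof}
Let $\bar R\subset X\times X$ be the image of $R$. Its general fibres $\bar R_x$ are reduced $d$-cycles. By geometric flattening, they define a meromorphic map from $X$ to the Barlet space of $X$ \cite{Bar75,BM19}. Let $Y$ be a smooth K\"ahler model of the image. Resolve the map as $g:X'\to Y$, with $\mu:X'\to X$ a modification.

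We have $x\in\bar R_x$. If $g$ were constant on a general fibre $F$ of $f$, a single $d$-cycle would contain $F$. This is impossible, since $d<e$.

Let $\mathcal R\subset Y\times X$ be the family of cycles parametrized by $Y$, and put
\[
\Gamma=(\pr_Y)_*\big([\mathcal R]\wedge\pr_X^*\omega^{d+1}\big).
\]
At a general $y\in Y$, a tangent vector $\zeta$ defines a normal vector field $\zeta^\perp$ along the regular part of $\mathcal R_y$. Fibre integration gives
\[
\Gamma(\zeta,\bar\zeta)=(d+1)\int_{\mathcal R_y}|\zeta^\perp|_\omega^2\,\omega^d .
\]
The map $\zeta\mapsto\zeta^\perp$ is injective for general $y$. Otherwise its kernel would contain a nonzero local holomorphic vector field, and the cycle would be constant along the orbits of that field. This is excluded, because $y\mapsto\mathcal R_y$ is generically injective. Therefore $\int_Y\Gamma_{\mathrm{ac}}^{\dim Y}>0$, and $\{\Gamma\}$ is big.

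It remains to show that $\mu^*\{\gamma_R\}\geq g^*\{\Gamma\}$. All fibres of $\mathcal R\to Y$ have dimension $d$. So the preimage of $\mathcal R$ in $X'\times X$ has the expected dimension $n+d$, and its only component of this dimension is the strict transform $R'$ of $\bar R$. Since $g$ is generically a submersion, $\{\mathcal R\}$ pulls back to $\{R'\}$. Thus $g^*\{\Gamma\}$ is represented by $(\pr_{X'})_*([R']\wedge\pr_X^*\omega^{d+1})$. This current puts no mass on proper analytic sets, and it agrees with the positive current $\mu^*\gamma_R$ on a Zariski open set. It is therefore at most $\mu^*\gamma_R$.
\end{proof}

\subsection{A self-intersection inequality}

\begin{proposition}\label{prop:selfint}
For every $a>0$ there is $C>0$ with the following property. Let $\xi=\{\theta\}$ be pseudoeffective with $\omega-\xi$ nef. Suppose that $u\in\PSH(Z,p^*\theta+q^*\omega)$ satisfies $\nu(u,\Delta)\geq a$. Then there is an irreducible $R$ with $\Delta\subset R\subsetneq Z$ such that
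\[
\int_R\Omega^{\dim R}\leq C,\qquad \{\gamma_R\}\leq C(\xi+f^*\beta).
\]
\end{proposition}

\begin{proof}
Constants depend only on $a$ and on the fixed data $f,\omega,\beta,Z,\Omega$.

\smallskip\noindent\textbf{Step 1: a gap.} For $0\leq j\leq e$, put
\[
b_j:=\sup\{\nu(u,S):S\supset\Delta\text{ irreducible},\ \dim S\geq n+j\}.
\]
Then $b_0\geq a$ and $b_e=0$. So $b_d-b_{d+1}\geq a/e$ for some $d<e$. Put $b=a/(4e)$ and $s=b_{d+1}+b$. There is an irreducible $R\supset\Delta$ of dimension at least $n+d$ with $\nu(u,R)\geq s+2b$. Its dimension is exactly $n+d$, and every irreducible $S\supsetneq R$ has $\nu(u,S)<s$. The number $s$ is uniformly bounded, because $\xi$ lies in a bounded set.

Apply Lemma \ref{lem:attenuate} and then Theorem \ref{thm:demailly}. For a uniform $A'$ and every small $\eta>0$, we obtain a positive current with analytic singularities in
\[
p^*\xi+A'q^*\omega+\eta\Omega .
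\]
Its Lelong number along $R$ is at least $b$, and $R$ is an irreducible component of its polar set. Let $\lambda$ and $\mathfrak a$ describe its singularities, and let $\sigma:Z'\to Z$ resolve $\mathfrak a$. Then
\begin{equation}\label{eq:MD}
M+D=p^*\xi+A'q^*\omega+\eta\Omega ,
\end{equation}
with $M$ nef and $D$ effective. In particular $M\leq C\Omega$. So all intersection numbers of the nef classes $M$, $\Omega$, $p^*\omega$, $q^*\omega$ are uniformly bounded.

\smallskip\noindent\textbf{Step 2: the multiplicity along $R$.} Let $k=e-d\geq1$ be the codimension of $R$. We claim that
\begin{equation}\label{eq:segre}
\sigma_*(M^{k-1}\cdot D)\geq b^k\,\{R\}.
\end{equation}
Since $M$ is nef, each component of $D$ contributes the class of a closed positive current. The components with image $R$ contribute $m\{R\}$, where $m$ is computed over a general point $z\in R$.

Take a small general $k$-dimensional ball $V$ transversal to $R$ at $z$. The ideal $\mathfrak a|_V$ is supported at $z$, and it is resolved by $\sigma^{-1}(V)\to V$. By \eqref{eq:MD}, the class $M$ equals $-D$ on $\sigma^{-1}(V)$. In terms of the Hilbert--Samuel multiplicity, we get
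\[
m=-\big(-D|_{\sigma^{-1}(V)}\big)^k=\lambda^k\operatorname{mult}(\mathfrak a|_V)\geq\big(\lambda\ord_z\mathfrak a\big)^k\geq b^k .
\]
This proves \eqref{eq:segre}. Intersecting with $\Omega^{n+d}$ and using $D\leq C\Omega$, we obtain the bound on the volume of $R$.

\smallskip\noindent\textbf{Step 3: pushing forward.} Write $p'=p\circ\sigma$. For $0\leq j\leq k$, consider the pseudoeffective $(1,1)$-classes
\[
\gamma_j:=p'_*\big(M^j\cdot q^*\omega^{e+1-j}\big).
\]
For $1\leq j\leq k$, multiply \eqref{eq:MD} by $M^{j-1}\cdot q^*\omega^{e+1-j}$ and push forward. This gives
\begin{equation}\label{eq:recursion}
\gamma_j+p'_*\big(M^{j-1}\cdot D\cdot q^*\omega^{e+1-j}\big)=a_j\xi+A'\gamma_{j-1}+\eta\,\varrho_j .
\end{equation}
Here $a_j\in[0,C]$ is the degree of $M^{j-1}\cdot q^*\omega^{e+1-j}$ on a general fibre of $p'$. The class $\varrho_j$ is pseudoeffective of bounded mass, so $\varrho_j\leq C\omega$.

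Both terms on the left of \eqref{eq:recursion} are pseudoeffective, and so is $\xi$. By induction on $j$, both terms are at most $C(\xi+\gamma_0+\eta\omega)$. Take $j=k$ and use \eqref{eq:segre}. Since $R$ does not depend on $\eta$, we may let $\eta\to0$ and obtain
\[
b^k\{\gamma_R\}\leq C(\xi+\gamma_0).
\]
Finally, $\gamma_0$ is represented by $p_*q^*\omega^{e+1}$. This current puts no mass on proper analytic sets, and over $X^\circ$ it agrees with the positive current $f^*(f_*\omega^{e+1})$. Hence $\gamma_0\leq f^*\{f_*\omega^{e+1}\}\leq Cf^*\beta$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:key}
For every $c>0$ there are finitely many dominant meromorphic maps $g_i:X\dashrightarrow Y_i$, none of which factors through $f$, and K\"ahler classes $\beta_i$ on $Y_i$, such that every $\xi\in\mathcal P_c(f)$ satisfies
\[
\xi+f^*\beta\geq g_i^*\beta_i\qquad\text{for some }i.
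\]
The same conclusion holds on the closure of $\mathcal P_c(f)$.
\end{theorem}

\begin{proof}
We may assume that $c\leq1$. By Propositions \ref{prop:diagonal} and \ref{prop:selfint}, each $\xi\in\mathcal P_c(f)$ satisfies $C(\xi+f^*\beta)\geq\{\gamma_R\}$ for some $R$ of uniformly bounded volume. The classes $\{R\}$ are integral and bounded, so only finitely many occur. The class $\{\gamma_R\}$ depends only on $\{R\}$. Choose one $R$ in each class, apply Lemma \ref{lem:chow}, and rescale the resulting K\"ahler classes. The last assertion holds because a finite union of closed sets is closed.
\end{proof}

\section{The Iitaka fibration and applications}

\subsection{The valuative estimate}

Two lemmas relate arbitrary currents to the widths in \eqref{eq:width}.

\begin{lemma}\label{lem:approximant}
Let $\alpha=\{\theta\}$ be pseudoeffective and let $\eps>0$. There are a sequence of blow-ups $\pi:\widetilde X\to X$, a K\"ahler form $H$ and an effective divisor $D$ on $\widetilde X$ such that $\pi^*(\alpha+3\eps\omega)=H+D$. Moreover, $\pi$ is an isomorphism outside a proper analytic set $\Sigma'\subset X$ with the following property. For every $\varphi\in\PSH(X,\theta+\eps\omega)$, there is $\widetilde\varphi\in\PSH(\widetilde X,H)$ such that $\pi^*\varphi-\widetilde\varphi$ is bounded above, and is smooth over $X\setminus\Sigma'$.
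\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:demailly} to a $(\theta+\eps\omega)$-psh function with minimal singularities. We obtain a $(\theta+2\eps\omega)$-psh function with analytic singularities that is less singular than every $\varphi\in\PSH(X,\theta+\eps\omega)$. Resolve it as $\pi^*(\alpha+2\eps\omega)=M+D_0$.

Choose an effective exceptional divisor $D_1$ and a K\"ahler form $\omega_1$ in the class $\eps\pi^*\omega-D_1$. Let $H$ be a K\"ahler form in $M+\omega_1$, and put $D=D_0+D_1$. The current
\[
\pi^*(\theta+2\eps\omega+\ddc\varphi)-[D_0]+\omega_1
\]
is positive and lies in the class of $H$. Take $\widetilde\varphi$ to be its potential, and take $\Sigma'$ to be the image of $D_0$ together with the image of the exceptional locus.
\end{proof}

\begin{lemma}\label{lem:local}
Let $f:X\to B$ be a holomorphic fibration, let $H$ be a K\"ahler form on $X$, and let $\varphi\in\PSH(X,H)$. If the centre of a prime divisor $E$ over $X$ contains a point $x\in X^\circ$, then
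\[
\nu(\varphi,E)-\nu(f^*\varphi_B,E)\leq w(H|_{F_x},x)\,A_X(E).
\]
\end{lemma}

\begin{proof}
Let $\varphi_m\in\PSH(X,(1+\eta_m)H)$ be as in Theorem \ref{thm:demailly}. Choose product coordinates $(z,b)$ centred at $x$, with $f(z,b)=b$, and write
\[
\varphi_m=\lambda\log\sum_l|g_l|^2+O(1),\qquad g_l(z,b)=\sum_Jg_{l,J}(b)z^J .
\]
The $g_{l,J}$ generate a nonzero coherent ideal on a small ball $V\ni f(x)$. Let $V'\to V$ resolve this ideal. Then $X'=X\times_BV'$ is a manifold, and is a modification of $f^{-1}(V)$. The divisor $E$ induces a prime divisor over $X'$ whose centre contains a point $x'=(x,b')$. We still denote it by $E$, and note that $A_{X'}(E)\leq A_X(E)$.

Let $h$ generate the pulled-back ideal near $b'$. Then $g_l=hg_l'$, and some $g_l'(\cdot,b')$ is not identically zero. The fibres of $X'\to V'$ are smooth and connected, so each component of $\{h=0\}$ has irreducible preimage. By Siu's theorem,
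\[
\psi:=\varphi_m-\lambda\log|h|^2
\]
is $(1+\eta_m)H$-psh near the whole fibre over $b'$. This fibre is $F_x$, and $\psi$ is not identically $-\infty$ on it. Therefore \eqref{eq:skoda} gives
\[
\nu(\psi,E)\leq A_X(E)\,\nu(\psi|_{F_x},x)\leq(1+\eta_m)\,w(H|_{F_x},x)\,A_X(E).
\]
Since $\psi$ is bounded above and $\varphi\leq\varphi_m+O(1)$, we have $\varphi_B\leq\lambda\log|h|^2+O(1)$ near $b'$. Hence
\[
\nu(\varphi_m,E)=\lambda\ord_Eh+\nu(\psi,E)\leq\nu(f^*\varphi_B,E)+\nu(\psi,E).
\]
Now let $m\to\infty$.
\end{proof}

From here until the end of Section \ref{sec:NA}, $f:X\to B$ is the maximal fibration of $\alpha=\{\theta\}$. We have replaced $X$ by a modification on which $f$ is holomorphic. This affects neither the positive currents in $\alpha$ nor their singularities at general points. After scaling $\omega$, we may assume that $\frac12\omega-\alpha$ is K\"ahler.

If $e=\dim X-\dim B\geq1$, then
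\begin{equation}\label{eq:notinclosure}
\alpha\notin\overline{\mathcal P_c(f)}\qquad\text{for every }c>0.
\end{equation}
Indeed, choose $\beta$ with $\alpha\geq f^*\beta$. If \eqref{eq:notinclosure} failed, Theorem \ref{thm:key} would give $2\alpha\geq g_i^*\beta_i$ for a map $g_i$ that does not factor through $f$. This contradicts Lemma \ref{lem:maximal}.

\begin{theorem}\label{thm:valuative}
For every $c>0$ there are $\eps>0$ and a proper analytic set $\Sigma_c\supset X\setminus X^\circ$ such that
\[
0\leq\nu(\varphi,E)-\nu(f^*\varphi_B,E)\leq c\,A_X(E)
\]
for all $\varphi\in\PSH(X,\theta+\eps\omega)$ and all $E$ whose centre is not contained in $\Sigma_c$.
\end{theorem}

\begin{proof}
The first inequality follows from $\varphi\leq f^*\varphi_B$. If $e=0$, then $\varphi=f^*\varphi_B$ on $X^\circ$ and there is nothing more to prove.

If $e\geq1$, use \eqref{eq:notinclosure} to choose $\eps\in(0,1/6)$ with $\alpha+3\eps\omega\notin\mathcal P_c(f)$. Take $\pi,H,\Sigma'$ from Lemma \ref{lem:approximant}. The points of $\widetilde X^\circ$ satisfying \eqref{eq:width} then lie in a proper analytic subset of $\widetilde X$. Let $\Sigma_c$ be the union of its image, of $\Sigma'$, and of the fibres over the critical values of $f$ and $f\circ\pi$.

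Suppose that the centre of $E$ contains a point $x\notin\Sigma_c$. By Lemma \ref{lem:approximant},
\[
\nu(\varphi,E)=\nu(\widetilde\varphi,E),\qquad\varphi_B\leq\widetilde\varphi_B+O(1).
\]
Lemma \ref{lem:local}, applied to $\widetilde\varphi$ and $f\circ\pi$ at $x$, gives the second inequality.
\end{proof}

Fix a positive current $S\in\alpha-f^*\beta$ as in \eqref{eq:Tb}, and put
\[
\Sigma:=\{x:\nu(S,x)>0\}\cup\bigcup_{j\geq1}\Sigma_{1/j}.
\]
By Siu's theorem, this is a countable union of proper analytic sets.

\begin{theorem}\label{thm:iitaka}
For every $x\notin\Sigma$ and every $\varphi\in\PSH(X,\theta)$,
\[
\nu(\varphi,x)=\nu(\varphi,F_x),\qquad\mathcal I(t\varphi)_x=\mathcal I(tf^*\varphi_B)_x\quad\text{for all }t>0.
\]
Up to bimeromorphic equivalence, $f$ is the only fibration satisfying (i) and (ii) of Theorem \ref{main:iitaka}.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:valuative}, $\nu(\varphi,E)=\nu(f^*\varphi_B,E)$ for every $E$ with centre $\{x\}$. By \cite[Theorem A]{BFJ08}, two germs with this property have the same multiplier ideals for all $t>0$. Taking $E$ to be the blow-up of $x$, we get for every $x'\in F_x$
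\[
\nu(\varphi,x)=\nu(\varphi_B,f(x))=\nu(f^*\varphi_B,x')\leq\nu(\varphi,x').
\]
Hence $\nu(\varphi,x)=\nu(\varphi,F_x)$.

Let $f'$ be another fibration satisfying (i) and (ii). It factors through $f$, so $F_x\subset F'_x$ for general $x$. For very general $x$, the current $T_{f(x)}$ of \eqref{eq:Tb} has a positive Lelong number at $x$. By (ii), it has a positive Lelong number along $F'_x$. Since $\nu(S,F_x')\leq\nu(S,x)=0$, this forces $F'_x=F_x$.
\end{proof}

Together with Lemma \ref{lem:maximal}, this proves Theorem \ref{main:iitaka}.

\begin{corollary}\label{cor:nef}
If $\alpha$ is nef, then $\kappa(\alpha|_F)=0$ for a very general fibre $F$ of $f$.
\end{corollary}

\begin{proof}
We may assume that $e\geq1$. Given $c>0$, choose a small $\eps$ with $\alpha+\eps\omega\notin\mathcal P_c(f)$. This class is K\"ahler, so we may take it as $H$ in \eqref{eq:width}. Thus $w(\alpha|_{F_x},x)<c$ outside a proper analytic subset of $X$. A very general fibre is contained in none of these subsets, for $c=1,\frac12,\frac13,\dots$. By \eqref{eq:Tb}, the class $\alpha|_F$ then dominates no nonconstant map.
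\end{proof}

We do not know whether Corollary \ref{cor:nef} holds without nefness.

\subsection{Non-Archimedean metrics}\label{sec:NA}

An element $\phi\in\PSH^{\NA}(\theta)$ is a compatible family of $\mathcal I$-maximal test curves
\[
\{\phi^{\omega'}_\tau\}_\tau\subset\PSH(X,\theta+\omega'),
\]
indexed by the K\"ahler forms $\omega'$ \cite[\S3.2]{DXZ23}. The curves have a common endpoint $\tau^+_\phi$. For $\tau<\tau^+_\phi$, the number $\nu(\phi_\tau^{\omega'},E)$ does not depend on $\omega'$. For a divisorial valuation $v=t\ord_E$, write $v(\varphi)=t\nu(\varphi,E)$ and $A_X(v)=tA_X(E)$. As in \cite[\S3.1]{DXZ23}, put
\[
\phi^{\An}(v):=\sup_{\tau<\tau^+_\phi}\big(\tau-v(\phi^{\omega'}_\tau)\big).
\]

\begin{theorem}\label{thm:NA}
Let $v,v'$ be divisorial valuations whose centres are not contained in $\Sigma$.\smallskip\\
(i) If $v(f^*\psi)=v'(f^*\psi)$ for every qpsh function $\psi$ on $B^\circ$, then $\phi^{\An}(v)=\phi^{\An}(v')$ for all $\phi\in\PSH^{\NA}(\theta)$.\smallskip\\
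(ii) If the centre of $v$ maps onto $B$, then $\phi^{\An}(v)=\tau^+_\phi$ for all $\phi$.\smallskip\\
(iii) Points $x,x'\notin\Sigma$ satisfy $f(x)=f(x')$ if and only if $\phi^{\An}(\ord_x)=\phi^{\An}(\ord_{x'})$ for all $\phi$.
\end{theorem}

\begin{proof}
Let $\eps_j$ correspond to $c=1/j$ in Theorem \ref{thm:valuative}. Then
\[
\Big|\phi^{\An}(v)-\sup_{\tau<\tau^+_\phi}\Big(\tau-v\big(f^*(\phi^{\eps_j\omega}_\tau)_B\big)\Big)\Big|\leq\frac{A_X(v)}{j},
\]
and likewise for $v'$. Letting $j\to\infty$ proves (i). It also proves (ii), since in that case $v(f^*\psi)=0$ for all $\psi$.

The forward implication in (iii) follows from (i). Suppose that $f(x)\neq f(x')$. Let $u\leq u_0$ be potentials of $T_{f(x)}$ and $f^*\beta+S$ respectively. Consider the test curve equal to $u_0$ for $\tau\leq-1$, to $(1+\tau)u-\tau u_0$ for $-1\leq\tau\leq0$, and to $-\infty$ for $\tau>0$. Its $\mathcal I$-maximizations in the classes $\theta+\omega'$ define an element $\phi\in\PSH^{\NA}(\theta)$ with the same Lelong numbers. We find
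\[
\phi^{\An}(\ord_{x'})=0,\qquad\phi^{\An}(\ord_x)=\max\{-1,-\nu(u,x)\}<0.\qedhere
\]
\end{proof}

\subsection{Finiteness and pencils}

We return to an arbitrary compact K\"ahler manifold $X$.

\begin{theorem}\label{thm:finite}
Let $\mathcal B\subset H^{1,1}(X,\mathbb R)$ be bounded and let $c>0$. There are finitely many nonconstant dominant meromorphic maps $g_i:X\dashrightarrow Y_i$, and K\"ahler classes $\beta_i$ on $Y_i$, with the following property. If $\alpha\in\mathcal B$ is pseudoeffective and $w(\alpha,x)\geq c$ on a Zariski dense set, then $\alpha\geq g_i^*\beta_i$ for some $i$.
\end{theorem}

\begin{proof}
Scale $\omega$ so that $\frac12\omega-\alpha$ is K\"ahler for all $\alpha\in\mathcal B$, and let $f$ be the constant map. Lemma \ref{lem:approximant} gives $w(H,x)\geq w(\alpha,x)$ for $x\notin\Sigma'$. Hence $\alpha+3\eps\omega\in\mathcal P_c(f)$ for all small $\eps>0$. Now apply Theorem \ref{thm:key}.
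\end{proof}

\begin{corollary}\label{cor:pencil}
Let $X$ be projective and let $\alpha\in H^{1,1}(X,\mathbb R)$ be pseudoeffective. The following are equivalent.\smallskip\\
(i) The set $\{x:w(\alpha,x)>0\}$ is not contained in a countable union of proper subvarieties.\smallskip\\
(ii) $\alpha\geq\delta M$ for some $\delta>0$ and some divisor $M$ moving in a pencil.\smallskip\\
If $\alpha$ satisfies these conditions and spans an extremal ray of the pseudoeffective cone, then this ray is rational.
\end{corollary}

\begin{proof}
If (i) holds, then $\kappa(\alpha)>0$ by Theorem \ref{main:iitaka}. The base $B$ is Moishezon, so it carries a nonconstant meromorphic function. The resulting map $X\dashrightarrow\mathbb P^1$ is dominated by $\alpha$. Pushing the inequality down to $X$ gives (ii). Conversely, the members of a pencil cover $X$. Finally, extremality and (ii) imply that $\alpha$ is proportional to $M$.
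\end{proof}

For a big $\mathbb Q$-line bundle $L$, the $i$-th successive minimum $\epsilon_i(L)$ of \cite{AI20} is defined at a very general point $x$. Consider the sections of the multiples $mL$ that vanish to order greater than $mt$ at $x$. Then $\epsilon_i(L)$ is the infimum of the $t\geq0$ for which their common zero locus has codimension less than $i$ at $x$.

\begin{corollary}\label{cor:minima}
Let $L$ be a pseudoeffective line bundle and $A$ an ample line bundle on a projective manifold. As the rational number $\eps$ decreases to $0$, the minimum $\epsilon_i(L+\eps A)$ stays bounded away from zero if $i\leq\kappa(c_1(L))$, and tends to zero otherwise.
\end{corollary}

\begin{proof}
Put $\kappa=\kappa(c_1(L))$. The base $B$ is K\"ahler and Moishezon, hence projective. Choose a very ample $A_B$ and a rational $\delta>0$ with $L\geq\delta f^*A_B$. Then $L+\eps A-\delta f^*A_B$ is big, so a multiple of it has a section that does not vanish at $x$. Multiplying by powers of the sections of $A_B$ that vanish at $f(x)$, we get $\epsilon_i(L+\eps A)\geq\delta$ for $i\leq\kappa$.

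Now let $c>0$ and take $\eps$ small. By Theorem \ref{thm:valuative}, a section of $m(L+\eps A)$ vanishing to order greater than $mc$ at $x$ vanishes along $F_x$. This fibre has codimension $\kappa$. So $\epsilon_i(L+\eps A)\leq c$ for $i>\kappa$.
\end{proof}

\end{document}
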